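\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}

\title{Unit-Disk Range Counting by Greedy Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane. Wang (2022) showed that the points of $P$ in a
query unit disk can be counted in $O(\sqrt n)$ time with $O(n)$ space, and in
$O(\sqrt{n/r})$ time with $O(nr)$ space for $1\le r\le n/\log^2 n$. His proof carries three
simplex range searching structures over to circular arcs. We give a short proof of these
results, with the same deterministic and randomized preprocessing times, from a single
variant of the $k$-d tree. If one arc splits many cells evenly, we cut all of them along it.
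Every other cell loses two small caps and is then cut at its median. The tree needs no
cuttings, no iterative reweighting, and no test set lemma, and its $O(\sqrt n)$ query bound
follows from one inequality.
\end{abstract}

\section{Introduction}

In the {\em unit-disk range counting} problem, a set $P$ of $n$ points in the plane is to be
preprocessed so that $|P\cap D|$ can be found quickly for any query disk $D$ of radius $1$.

General methods for semialgebraic ranges solve the problem with $O(n)$ space and
$O(n^{1/2+\delta})$~\cite{AM94} or $O(\sqrt n\log^{O(1)}n)$~\cite{AMS13} query time; here and
below, $\delta>0$ is an arbitrarily small constant. Wang~\cite{Wang22} matched the bounds known
for halfplanes. With $O(n)$ space, he obtained $O(\sqrt n\log^{O(1)}n)$ query time after
$O(n\log n)$ preprocessing, $O(\sqrt n)$ query time after $O(n^{1+\delta})$ preprocessing, and
$O(\sqrt n)$ query time with high probability after $O(n\log n)$ randomized preprocessing. He
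also derived the corresponding trade-offs, down to $O(\log n)$ query time with
$O(n^2/\log^2n)$ space. These are Theorems~3--6 of~\cite{Wang22}, collected there in
Corollary~2.

Wang proves a cutting theorem and a test set lemma for circular arcs. With them he adapts
Matou\v{s}ek's simplicial partitions~\cite{Mat92}, Matou\v{s}ek's structure based on
hierarchical cuttings~\cite{Mat93}, and Chan's optimal partition tree~\cite{Chan12}, referring
to those papers for much of the analysis. All three rest on the iterative reweighting of
Chazelle and Welzl~\cite{CW89}. So do the later deterministic version of Chan's
tree~\cite{Wang25} and the recent low-crossing partitions of~\cite{CCZ24,CM26,SZ26}.
Low-crossing spanning trees can be obtained without reweighting~\cite{HP09,KMS12}, but a
spanning tree alone does not give the bounds above.

In this paper, we prove all of these range counting results (Theorem~\ref{thm:main}) from one
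elementary tree. The tree and its analysis are in Section~\ref{sec:tree}, and the three
linear-space results are three ways of running its construction. Cuttings appear only in the
trade-offs, and the case we need is proved in the appendix. We do not revisit the applications
in Section~3 of~\cite{Wang22}.

\paragraph{Borrowed ideas.}
The reduction to arcs that cross at most once and the duality are Wang's~\cite{Wang22}, in a
shortened form. Refining all cells of one size in a coordinated way is the scheme of
Chan~\cite{Chan12}. Cutting several cells along a common line goes back to
Willard~\cite{Wil82} and to Edelsbrunner and Welzl~\cite{EW86}, and giving special treatment to
ranges that cut off few points goes back to Matou\v{s}ek~\cite{Mat92b}. The recursion in
Section~\ref{sec:det} follows~\cite{Mat92,Mat93}, the use of sampling to reach $O(n\log n)$
time is in the spirit of~\cite{Chan12}, and the appendix is Chazelle's argument~\cite{Cha93}.
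To our knowledge, the greedy rule, its combination with the median split, and the analysis are
new.

\section{Unit-disk range counting}

Disks are closed. We work on a real RAM that solves semialgebraic problems of constant size in
$O(1)$ time. After a slight rotation, no two points of $P$ share an $x$- or a
$y$-coordinate.\footnote{Let $\gamma$ and $\Gamma$ be the smallest and largest nonzero
differences between two $x$-coordinates or two $y$-coordinates; they are found by sorting. Any
angle with tangent in $(0,\gamma/\Gamma)$ works.}
Besides linear-time selection, plane sweep and point location, we use one standard tool.

\medskip\noindent
{\bf Approximations~\cite{Mat95,CM96}.} {\em Fix $\eps>0$ and a family of ranges given by one
semialgebraic formula with real parameters. For any set $X$ of $m\ge1$ points, one can compute
deterministically in $O(m)$ time a subset $A$ of size $O(1)$ such that
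$\big||A\cap R|/|A|-|X\cap R|/m\big|\le\eps$ for every range $R$.}
The set $A$ is called an {\em $\eps$-approximation} of $X$.

\paragraph{An overview.}
A $k$-d tree is slow for curved queries because a query can meet both halves of almost every
cell it meets. There are two cases. If the query has very few points of the cell on one side,
then removing two small caps from the cell keeps it out of one half. If it has many points on
both sides, and does so in $\sqrt t$ out of $t$ cells, then we cut all those cells along the
query arc itself. At most $\sqrt t$ arcs are used in this way, and any other query crosses each
of them only once. In either case, a query meets both halves of only $O(\sqrt t)$ cells.

Sections~\ref{sec:reduce} and~\ref{sec:basic} set up the problem, and Section~\ref{sec:tree}
presents the tree. Sections~\ref{sec:det} and~\ref{sec:rand} build it efficiently,
Section~\ref{sec:trade} gives the trade-offs, and Section~\ref{sec:sum} collects the results.

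\subsection{Reducing the problem to arcs}\label{sec:reduce}

Let $I=[-1/20,1/20]$ and $K=[-4/5,4/5]$. For $q=(a,b)\in K\times\bbR$, the {\em arc} with
center $q$ is the graph of
\[
  h_q(x)=b+\sqrt{1-(x-a)^2},\qquad x\in I.
\]
A point $(x,y)$ is {\em below} an arc $h$ if $y\le h(x)$, and {\em above} it otherwise.

\begin{lemma}\label{lem:reduce}
In $O(n\log n)$ time and $O(n)$ space, $P$ can be divided into groups, each with four coordinate
frames in which it lies in $I\times I$, so that the following holds. Given a unit disk $D$, we
can find in $O(\log n)$ time $O(1)$ groups that cover $P\cap D$. For each of them, we either
learn that $D$ contains all or none of its points, or find a frame in which the center
$q=(a,b)$ of $D$ has $|a|<4/5$ and the points of the group in $D$ are those below $h_q$.
\end{lemma}
\begin{proof}
Scan $P$ from left to right, starting a new slab at each point that is more than $1/10$ to the
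right of the first point of the current slab. Divide each slab into groups in the same way by
$y$-coordinate. A unit disk can contain points of only $O(1)$ consecutive slabs, and of $O(1)$
consecutive groups in each. Binary search finds them.

Each group lies in an axis-parallel square of side $1/10$. Put the origin at its center, and take
the four frames that differ by quarter turns. If $|q|\le1/2$, then $D$ contains the square. If
$|q|\ge11/10$, then $D$ misses it. Otherwise, choose the frame in which $b\le-|a|$. Then
$|a|<4/5$ and $b<-1/20$, so a point of the square is in $D$ exactly when it is below $h_q$.
\end{proof}

Until Section~\ref{sec:sum}, $P$ is a set of $n$ points in $I\times I$, and a query asks for the
number of points below an arc.

\subsection{Basic concepts and observations}\label{sec:basic}

\begin{observation}\label{obs:mono}
For any arcs $g$ and $h$, the function $g-h$ is monotone. In particular, each of the conditions
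$g(x)\le h(x)$ and $g(x)<h(x)$ defines a (possibly empty) subinterval of $I$.
\end{observation}
\begin{proof}
The derivative of $\phi(z)=\sqrt{1-z^2}$ is strictly decreasing, so
$\phi'(x-a)-\phi'(x-a')$ has constant sign.
\end{proof}

A {\em cell} is a subset of $I\times\bbR$ defined by finitely many inequalities, strict or not,
each comparing $y$ with $g(x)$ for an arc $g$, or comparing $x$ with a constant. For a cell
$\sigma$ and an arc $h$, let $J(\sigma,h)=\{x\in I:(x,h(x))\in\sigma\}$.

\begin{observation}\label{obs:cell}
$J(\sigma,h)$ is an interval. If it is empty, then $\sigma$ lies on one side of $h$.
\end{observation}
\begin{proof}
By Observation~\ref{obs:mono}, each inequality of $\sigma$ holds on an interval of $h$. This
proves the first claim. Similarly, a lower bound and an upper bound on $y$ are compatible on an
interval of values of $x$, so the $x$-projection of $\sigma$ is an interval. Over it, $\sigma$ is
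the region between two continuous functions (possibly $\pm\infty$), with no empty vertical
section. Hence $\sigma$ is connected, which proves the second claim.
\end{proof}

\paragraph{Duality.}
The {\em dual} of a point $p=(x,y)$ is the curve $p^*(a)=y-\sqrt{1-(x-a)^2}$, $a\in K$. The point
$p$ is below $h_{(a,b)}$ if and only if $b\ge p^*(a)$. As in Observation~\ref{obs:mono}, the
difference of two duals is strictly monotone, so they cross at most once. Thus arcs split a set
of $m$ points in $O(m^2)$ ways, corresponding to the faces of the arrangement of the duals. A
plane sweep finds one arc for each way in $O(m^2\log m)$ time.

\paragraph{Trees and queries.}
Each node $v$ of our trees has a cell $\sigma_v$, and the root has $I\times\bbR$. Let
$P_v=P\cap\sigma_v$ and $n_v=|P_v|$. To {\em split} $v$ is to partition $\sigma_v$ into at most
four cells; those containing points of $P$ become its children. A node stores $n_v$, one point of
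$P_v$, and the $O(1)$ inequalities that cut its cell out of its parent's.

A query arc $h$ {\em visits} the nodes whose cells it meets. We find them from the root down,
computing $J(\sigma_u,h)$ for each child $u$ of a visited node $v$ from $J(\sigma_v,h)$ in $O(1)$
time. If this interval is empty, then the point stored at $u$ tells us whether to add $n_u$ or $0$
to the count. Only the points in visited leaves remain to be examined.

Raising $h$ slightly does not change the answer, so we raise every query arc symbolically by an
infinitesimal amount. We may then assume that it avoids any finite set of points fixed during
preprocessing.

\subsection{A greedy partition tree}\label{sec:tree}

Let $\eps=10^{-5}$. For a node $v$, let $A_v$ be an $\eps$-approximation of $P_v$ for the ranges
below arcs. (It serves only to speed up the construction; in this subsection one may take
$A_v=P_v$.) An arc is {\em balanced} for $v$ if it has more than $2\eps|A_v|$ points of $A_v$ on
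each side. We use two kinds of splits.

\paragraph{Arc split.}
Given an arc $g$ that is balanced for $v$, divide $\sigma_v$ into the parts below and above $g$.

\paragraph{Median split.}
Let $x_0$ be the $\lceil n_v/2\rceil$-th smallest $x$-coordinate in $P_v$. Among the arcs with at
most $2\eps|A_v|$ points of $A_v$ strictly above them, let $g^+$ be lowest at $x_0$. Among the arcs
with at most $2\eps|A_v|$ points of $A_v$ strictly below them, let $g^-$ be highest at $x_0$. Both
exist: for a fixed $a$, the best $b$ is an order statistic of the values $p^*(a)$, $p\in A_v$,
which is continuous on the compact set $K$. Remove from $\sigma_v$ the {\em cap} $y>g^+(x)$, and
from what is left the {\em cap} $y<g^-(x)$. Cut the remainder into two {\em halves}, $x\le x_0$ and
$x>x_0$.

\begin{lemma}\label{lem:split}
Let $n_v\ge2$. In either split, every child has at most $(1-\eps)n_v$ points. In a median split,
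each cap has at most $3\eps n_v$ points, each half has at most $2n_v/3$ points, and a query arc
that is not balanced for $v$ meets at most one half.
\end{lemma}
\begin{proof}
Since $A_v$ is an $\eps$-approximation, a balanced arc has more than $\eps n_v$ points of $P_v$ on
each side, and a cap has at most $3\eps n_v$. (The points strictly below $g^-$ are those below a
slightly lowered copy of it.) A half has at most $\lceil n_v/2\rceil\le2n_v/3$ points.

If a query arc $h$ is not balanced, then it is a candidate for $g^+$ or for $g^-$. So
$h(x_0)\ge g^+(x_0)$ or $h(x_0)\le g^-(x_0)$, and the inequality is strict because $h$ avoids the
points $(x_0,g^\pm(x_0))$. The union of the two halves is a cell, and $h$ meets it in an interval
that does not contain $x_0$. This interval lies on one side of $x_0$.
\end{proof}

\paragraph{The construction.}
Fix a parameter $s$ with $1\le s\le n$, and put $s_i=(1-\eps)^in$ and $t_i=n/s_{i+1}$. Starting
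from the root, we perform a {\em round} for each $i=0,1,\ldots$ with $s_i>s$.

The {\em active} nodes of round $i$ are the leaves that have more than $\max\{s,s_{i+1}\}$ points
when the round begins. There are fewer than $t_i$ of them. For an arc $g$, let $d(g)$ be the number
of active nodes that are still unsplit and for which $g$ is balanced. This number never increases
during the round. To {\em try} $g$ means: if $d(g)\ge\sqrt{t_i}$, split all these nodes along $g$.
Such a try is {\em successful}, and a round has at most $\sqrt{t_i}$ successful tries. The round has
two steps.
\begin{enumerate}
\item Try arcs, in any order, so as to reach
\begin{equation}\label{eq:stop}
  d(g)<5\sqrt{t_i}\qquad\text{for every arc }g.
\end{equation}
This is possible, since any arc that violates~\eqref{eq:stop} can be tried successfully.
\item Apply the median split to every active node that is still unsplit.
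\end{enumerate}
By Lemma~\ref{lem:split} and induction, all leaves have at most $s_i$ points when round $i$ begins,
and at most $s$ points at the end. The lemma also shows that every internal node has at least two
children, so the tree has $O(n)$ nodes.

\begin{theorem}\label{thm:tree}
Every query arc visits $O(\sqrt{n/s})$ nodes of the tree.
\end{theorem}
\begin{proof}
Fix a query arc $h$. Call a visited node {\em exceptional} if it has an arc split and $h$ visits both
children, or if it has a median split and $h$ is balanced for it.

We claim that at most $6\sqrt{t_i}$ nodes split in round $i$ are exceptional. By~\eqref{eq:stop}, at
most $5\sqrt{t_i}$ are of the second kind. Now consider a successful try of an arc $g$. The sets
$\{x:h(x)\le g(x)\}$ and $\{x:h(x)>g(x)\}$ are complementary subintervals of $I$. If a node $v$ split
by this try is exceptional, then $J(\sigma_v,h)$ meets both. The intervals $J(\sigma_v,h)$ of the
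active nodes are pairwise disjoint, so at most one of them does. Each successful try therefore gives
at most one exceptional node, and the claim follows.

Give each node $v$ the weight $w(v)=n_v^{1/3}$, and let $\theta=(1-\eps)^{1/3}$. If $v$ is visited but
not exceptional, then its visited children have total weight at most $\theta w(v)$. For an arc split,
this holds because at most one child is visited. For a median split, at most two caps and one half are
visited, and
\[
  2(3\eps)^{1/3}+(2/3)^{1/3}<0.94<\theta .
\]
The children of an exceptional node $v$ have total weight at most $4w(v)$. Every visited node other
than the root has a visited parent, so the total weight $W$ of the visited nodes satisfies
\[
  W\le n^{1/3}+\theta W+\sum_{i:\,s_i>s}24\sqrt{t_i}\;s_i^{1/3}.
\]
The terms of the sum are $O(\sqrt n\,s_i^{-1/6})$, a geometric series. Hence
$W=O(\sqrt n\,s^{-1/6})$. Every internal node has weight more than $s^{1/3}$, so $O(\sqrt{n/s})$
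internal nodes are visited, and each has at most four children.
\end{proof}

With $s=1$, we already have a structure with $O(n)$ space and $O(\sqrt n)$ query time. It remains to
build it quickly.

\subsection{The deterministic results}\label{sec:det}

Computing $A_v$ and splitting $v$ take $O(n_v)$ time, since $g^+$ and $g^-$ solve problems of constant
size. There are $O(\log n)$ rounds, so this work takes $O(n\log n)$ time in total. The only other work
is to choose the arcs to try and to find the nodes for which they are balanced.

Let $S$ be the union of the sets $A_v$ of the active nodes of round $i$. Then $|S|=O(t_i)$, and $d(g)$
depends only on how $g$ splits $S$. Try one arc for each of the $O(t_i^2)$ ways of splitting $S$,
spending $O(t_i)$ time on each. Once $g$ has been tried, $d(g)<\sqrt{t_i}$ for the rest of the round, so
a single pass achieves~\eqref{eq:stop}. As the $t_i$ grow geometrically to $O(n/s)$, the tree is built
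in $O(n\log n+(n/s)^3)$ time.

\begin{theorem}\label{thm:det}
A structure of $O(n)$ space can be built
\textup{(1)} in $O(n\log n)$ time, with $O(\sqrt n\log^{O(1)}n)$ query time, or
\textup{(2)} in $O(n^{1+\delta})$ time, with $O(\sqrt n)$ query time.
\end{theorem}
\begin{proof}
Build the tree with $s=n^{2/3}$, in $O(n\log n)$ time, and recurse on the points of each leaf. A query
that visits a leaf starts afresh in the tree built for that leaf. After $j$ levels of recursion, the
subsets have at most $m_j=n^{(2/3)^j}$ points. By Theorem~\ref{thm:tree}, the query has by then visited
at most $C^j\sqrt{n/m_j}$ nodes, for a constant $C$. The next level takes $O(n\log m_j)$ time to build,
and these times sum to $O(n\log n)$.

For (1), continue until all subsets are single points, which takes $O(\log\log n)$ levels. For (2), stop
at a constant $j$ with $(2/3)^j\le\delta/2$, and build the tree with $s=1$ on each subset. This takes
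$O(nm_j^2)=O(n^{1+\delta})$ time, and a query spends $O(\sqrt{m_j})$ time on each subset that it reaches.

In both cases, identifying each leaf with the root of its tree gives one tree with $n$ leaves and no node
with a single child. So the space is $O(n)$.
\end{proof}

\subsection{A randomized result}\label{sec:rand}

Random sampling finds the arcs to try in near-linear time. Below, $c$ is any prescribed constant, and
``with high probability'' means with probability at least $1-n^{-c}$.

\begin{lemma}\label{lem:fast}
Suppose that~\eqref{eq:stop} was achieved in the rounds before round $i$. With high probability, the tries
of round $i$ can be made to achieve~\eqref{eq:stop} in $O(t_i\log^4n)$ time, apart from the splitting
itself.
\end{lemma}
\begin{proof}
Write $t=t_i$, $\tau=\sqrt t$ and $\rho=\min\{1,(C\ln n)/\tau\}$, for a sufficiently large constant $C$.

Sample each point of $S$ with probability $\rho$, and let $H$ contain one arc for each way of splitting the
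sample. There are $O(t^4)$ pairs of ways of splitting $S$. Two ways that differ on more than $\tau$ points
agree on the sample with probability at most $(1-\rho)^\tau\le n^{-C}$. So with high probability, every arc
$g$ agrees with some $h\in H$ on all but $\tau$ points of $S$, and then $d(g)\le d(h)+\tau$ throughout the
round. It now suffices to reach $d(h)<4\tau$ for all these arcs $h$. We repeat the following
$\lceil C\log_2n\rceil$ times, or until $H$ is empty.
\begin{enumerate}
\item[(a)] Try $\lceil4\tau\rceil$ arcs drawn independently and uniformly from $H$.
\item[(b)] Sample each unsplit active node with probability $\rho$. Discard from $H$ every arc that is
balanced for fewer than $2\rho\tau$ sampled nodes.
\end{enumerate}
By Chernoff's bounds, step (b) discards a given arc with $d(h)\ge4\tau$ with probability at most $n^{-C/2}$,
and keeps a given arc with $d(h)<\tau$ with probability at most $n^{-C/3}$. (If $\rho=1$, neither can happen.)
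By the first bound, with high probability every discarded arc has $d(h)<4\tau$. We must show that all arcs are
discarded.

Condition on the state before step (a), and let $\varphi$ be the fraction of $H$ with $d(h)\ge\tau$ after it.
Each try succeeds with probability equal to the value of this fraction at that moment, which is at least
$\varphi$. So the expected number of successful tries is at least $4\tau\,\mathbf E[\varphi]$. There are at most
$\tau$ of them, and hence $\mathbf E[\varphi]\le1/4$. Each repetition thus multiplies the expected size of $H$
by at most $1/4+n^{-C/3}\le1/2$. Since $|H|=O(n^2)$ initially, $H$ ends up empty with high probability.

It remains to bound the time. With high probability every sample has size $O(\tau\log n)$, so $|H|=O(t\log^2n)$
and $H$ is computed in $O(t\log^3n)$ time. To try $g$, query with $g$ the tree as it stood when the round began.
This is the tree for the parameter $s_i$, so the query takes $O(\tau)$ time by Theorem~\ref{thm:tree}. It visits
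every active node for which $g$ is balanced, by Observation~\ref{obs:cell}. Thus step (a) takes $O(t)$ time. For
step (b), build the arrangement of the $O(\tau\log n)$ duals of the points in the sets $A_v$ of the sampled
nodes. Label each face with the number of sampled nodes for which its arcs are balanced. Crossing an edge changes
the side of one point, so a traversal computes each label in $O(1)$ time. Then locate the centers of the arcs of
$H$. Step (b) takes $O(t\log^3n)$ time.
\end{proof}

\begin{theorem}\label{thm:rand}
A randomized algorithm builds a structure of $O(n)$ space in $O(n\log n)$ time. Its answers are always correct,
and with high probability all queries take $O(\sqrt n)$ time.
\end{theorem}
\begin{proof}
Build the tree with $s=\min\{n,\log^3n\}$ using Lemma~\ref{lem:fast}, in $O(n\log n)$ time. On each leaf, apply
Theorem~\ref{thm:det}(2) with $\delta=1/3$. This takes $O(ns^{1/3})=O(n\log n)$ time in total, and the query time
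is $O(\sqrt{n/s}\cdot\sqrt s)$. In the unlikely event that the construction exceeds its time bound, stop and use
Theorem~\ref{thm:det}(1) instead.
\end{proof}

\subsection{Trade-offs}\label{sec:trade}

As in~\cite{Mat93,Wang22}, a hierarchical cutting of the duals reduces a query to a small subset. The following
lemma is proved in the appendix.

\begin{lemma}\label{lem:cut}
For any $m\ge1$, in $O(n+n^2/m)$ time we can build a structure of size $O(n+n^2/m)$, including a collection of
subsets of $P$ with at most $m$ points each, that supports the following operation in $O(\log n)$ time. Given
$q=(a,b)$ with $|a|<4/5$, return a pointer to one of the subsets, $L$, and the number of points of $P\setminus L$
below $h_q$.
\end{lemma}

\begin{theorem}\label{thm:trade}
For any $m\ge2$, there is a structure with $O(n+n^2/m)$ space and $O(\log n+\sqrt m)$ query time. It can be built
in $O((n+n^2/m)\,m^\delta)$ time. It can also be built by a randomized algorithm in $O((n+n^2/m)\log m)$ time, in
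which case the query bound holds for any given query with probability at least $1-m^{-c}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:det}(2) or Theorem~\ref{thm:rand} to each subset $L$ of Lemma~\ref{lem:cut}. The subsets
have total size $O(n+n^2/m)$, and a query uses one of them. If $|L|\le\sqrt m$, then its whole tree has
$O(\sqrt m)$ nodes. Otherwise, Theorem~\ref{thm:rand} with the constant $2c$ fails with probability at most
$m^{-c}$.
\end{proof}

\subsection{Putting the pieces together}\label{sec:sum}

We return to arbitrary points and disks.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in the plane, let $\delta,c>0$ be constants, and let $1\le r\le n/\log^2n$. Unit-disk
range counting on $P$ can be solved within each of the following bounds.
\begin{center}\upshape
\begin{tabular}{clll}
\hline
 & Space & Preprocessing time & Query time\\
\hline
1 & $O(n)$ & $O(n\log n)$ & $O(\sqrt n\log^{O(1)}n)$\\
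2 & $O(n)$ & $O(n^{1+\delta})$ & $O(\sqrt n)$\\
3 & $O(n)$ & $O(n\log n)$, randomized & $O(\sqrt n)$ with high probability\\
4 & $O(n^2/\log^2n)$ & $O(n^2/\log^{2-\delta}n)$ & $O(\log n)$\\
5 & $O(nr)$ & $O(nr(n/r)^\delta)$ & $O(\sqrt{n/r})$\\
6 & $O(nr)$ & $O(nr\log(n/r))$, randomized & $O(\sqrt{n/r})$ with high probability\\
\hline
\end{tabular}
\end{center}
The query bound fails with probability at most $n^{-c}$ in row~3 and at most $(n/r)^{-c}$ in row~6.\footnote{This is
also the guarantee obtained in~\cite{Wang22}, where row~6 comes from applying row~3 to sets of size $n/r$.}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:reduce}, and build a structure for every group in each of its four frames. The group sizes sum
to $n$, and a query takes $O(\log n)$ time plus $O(1)$ arc queries.

Rows~1--3 follow from Theorems~\ref{thm:det} and~\ref{thm:rand}. In row~3, a group with at most $\sqrt n$ points has
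$O(\sqrt n)$ query time regardless of the random choices, and for a larger group the failure probability is
polynomially small in $n$.

For rows~5 and~6, use Theorem~\ref{thm:trade} with $m=n/r$ in every group. A group of $n'$ points has
$n'+n'^2/m=O(n'r)$. The $O(\log n)$ query term is absorbed because $m\ge\log^2n$, and the $O(n\log n)$ time of
Lemma~\ref{lem:reduce} is absorbed because $r\log(n/r)=\Omega(\log n)$. Row~4 is row~5 with $r=n/\log^2n$ and
$\delta/2$ in place of $\delta$.
\end{proof}

\paragraph{Remark.}
A query only adds up the sizes of disjoint subsets. The theorem therefore also holds when the points have weights in a
commutative semigroup.

\section{Concluding remarks}

Section~\ref{sec:tree} uses very little about circles: differences of arcs are monotone, arcs can be translated
vertically, and the extreme arcs $g^+$ and $g^-$ exist. Lines with slopes in $[-1,1]$ have the same properties.
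Exchanging the axes for the other lines, we obtain an equally short proof that halfplane range counting can be done with
$O(n)$ space and $O(\sqrt n)$ query time.

Randomness is used only in Lemma~\ref{lem:fast}. A deterministic way to reach~\eqref{eq:stop} in $O(t_i\log^{O(1)}n)$
time would merge the first three rows of Theorem~\ref{thm:main} into one. We leave this open.

\appendix
\section{Proof of Lemma~\ref{lem:cut}}

We follow Chazelle~\cite{Cha93}. A {\em trapezoid} is a set
$\Delta=\{(a,b):a_1\le a<a_2,\ u(a)\le b<u'(a)\}$, where $u$ and $u'$ are duals or $\mp\infty$, and $u<u'$ on
$(a_1,a_2)$. Its {\em list} $L(\Delta)$ consists of the points of $P$ whose duals meet its interior. If
$p\notin L(\Delta)$, then $p^*\le u$ throughout or $p^*\ge u'$ throughout. So $p$ is below $h_q$ either for all
$q\in\Delta$ or for none.

\begin{lemma}\label{lem:step}
There are constants $\beta\ge2$, $\eta>0$ and $C$ with the following property. If $|L(\Delta)|\le M$, then in
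$O(1+|L(\Delta)|)$ time we can partition $\Delta$ into at most $C$ trapezoids whose lists have at most $M/\beta$ points.
If fewer than $\eta M^2$ pairs of duals cross in the interior of $\Delta$, then there are at most $\beta^2/2$ trapezoids.
\end{lemma}
\begin{proof}
Let $L=L(\Delta)$. We may assume $|L|>M/\beta$. Compute an $\eta$-approximation $A$ of $L$ for two kinds of ranges: the
points whose duals meet the interior of a given trapezoid, and the points whose duals cross a given dual in the interior
of $\Delta$. Call $R\subseteq A$ a {\em net} if it meets every range of the first kind that contains more than
$|A|/(2\beta)$ points of $A$. These ranges have bounded VC-dimension. By the $\eps$-net theorem~\cite{HW87}, there is
$k=O(\beta\log\beta)$, independent of $A$ and $\eta$, such that $k$ independent uniform draws from $A$ form a net with
probability more than $1/2$.

For every net $R$ with at most $k$ points, form the vertical decomposition of its duals within $\Delta$, and output the
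one with the fewest trapezoids. There are $O(1)$ choices, each with $O(k^2)$ trapezoids. No dual of $R$ meets the
interior of a new trapezoid, so each new list has at most $(1/(2\beta)+\eta)|L|\le M/\beta$ points if $\eta\le1/(2\beta)$.

Suppose that fewer than $\eta M^2$ pairs cross in the interior of $\Delta$. Then at most a $2\eta\beta^2$ fraction of the
pairs in $L\times L$ cross there. Applying the approximation to each coordinate in turn bounds the fraction in
$A\times A$ by $2\eta\beta^2+2\eta\le4\eta\beta^2$. If $\eta\le1/(8k^2\beta^2)$, then $k$ random draws include a crossing
pair with probability at most $1/4$. So some net has no such pair. Each of its duals meets the interior of $\Delta$ in one
piece, so its decomposition has $O(k)$ trapezoids. This is at most $\beta^2/2$ once $\beta$ is large enough. We fix
$\beta$ first and then $\eta$.
\end{proof}

Start with the trapezoid $[-4/5,4/5)\times\bbR$ at level $0$. Obtain level $j+1$ by applying Lemma~\ref{lem:step} with
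$M=n/\beta^j$ to every trapezoid of level $j$, and stop at the first level with $n/\beta^j\le m$. Let $N_j$ be the number
of trapezoids at level $j$. There are fewer than $n^2$ crossing pairs in all, so at most $\beta^{2j}/\eta$ of these
trapezoids contain $\eta M^2$ or more of them. Hence
\[
  N_{j+1}\le(\beta^2/2)N_j+C\beta^{2j}/\eta ,
\]
which gives $N_j=O(\beta^{2j})$. The lists of level $j$ thus have total size $O(n\beta^j)$, and summing over the levels
bounds the time and space by $O(n+n^2/m)$.

With each trapezoid, store the number of points outside its list that are below $h_q$ for all $q$ in it. This number is
obtained from its parent's by scanning the parent's list. Given $q$, descend in $O(\log n)$ time to the last-level
trapezoid containing $q$, and return its list and its number. This proves Lemma~\ref{lem:cut}.

\end{document}
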